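\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vu}{\vec{u}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Optimal spreading of the weakly localized part]{On the optimal spreading rate of the weakly localized part for Klein--Gordon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Klein--Gordon equations on $\R^n$ whose interaction, possibly nonlinear and time dependent, decays at a rate $\sigma>1$. Soffer and Wu proved that a bounded global solution is a free wave plus a part that spreads no faster than $t^{\max\{1/2,1/\sigma\}+\epsilon}$. We find the optimal rate for every $n$ and $\sigma$. It is $t^{1/\sigma}$ when $\sigma\le2$. When $\sigma>2$ the diffusive scale $\sqrt t$ is never reached. For $n\le3$ the rate is $o(\sqrt t)$ at all times, and $\sqrt{t/\log\log t}$ outside a set of times of logarithmic density zero. For $n=4$ the norm beyond $|x|=t^a$ is asymptotically $O(\sqrt{1-2a})$, and for $n\ge5$ there is no spreading. Examples with real potentials show that each of these rates is sharp. The bound $o(\sqrt t)$ also holds for radial solutions of the cubic equation in $\R^3$.
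\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Let $n\ge1$, $\jap{x}=\sqrt{1+|x|^2}$, $p=-i\nabla_x$ and $\Box=\partial_t^2-\Delta_x$. The object of this paper is the equation
\begin{equation}\tag{KG}\label{KG}
(\Box+1)u=N(u,x,t)\,u,\qquad (x,t)\in\R^n\times[0,\infty).
\end{equation}
A solution is a distributional solution for which $Nu$ is locally integrable and $\vu=(u,\dot u)$ is continuous in time with values in $\Hi=H^1(\R^n)\times L^2(\R^n)$. The free flow $U_0(t,s)$ is unitary for the norm $\|\vu\|_\Hi^2=\|\jap pu\|^2+\|\dot u\|^2$. Here $\|\cdot\|$ is the norm of $L^2(\R^n)$, or the operator norm on that space. The Fourier transform is unitary. We fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $|x|\le1$ and $0$ on $|x|\ge2$.

\subsection{Assumptions and examples}

\begin{assumption}\label{A1}
The solution is global, and $E:=\sup_{t\ge0}\|\vu(t)\|_\Hi<\infty$.
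\end{assumption}

\begin{assumption}[Local interactions]\label{A2}
There are $\sigma>1$ and $R_0\ge1$ such that
\[
E_\sigma:=\sup_{t\ge0}\|\jap x^\sigma N(u(t),x,t)u(t)\|_{L^2(|x|\ge R_0)}<\infty .
\]
\end{assumption}

These are the hypotheses of Soffer and Wu \cite{SW} for local interactions, except that no bound on the interaction is required in $|x|<R_0$. In Theorem~\ref{main} and its proof, constants may depend on $n,\sigma,R_0,E,E_\sigma$.

\begin{example}
Assumption~\ref{A1} implies Assumption~\ref{A2} if $N=V(x,t)$ with $\jap x^\sigma V\in L^\infty_{x,t}$. It also does so if $n\ge2$, $u$ is radial, $N=\pm|u|^{q-1}$ and $\sigma=(n-1)(q-1)/2>1$; see Section~\ref{sec:radial}.
\end{example}

\subsection{The free channel and the remainder}
Under the two assumptions the weak limit
\begin{equation}\label{uplus}
\vu_+:=\operatorname*{w-lim}_{t\to\infty}U_0(0,t)\vu(t)
\end{equation}
exists in $\Hi$ (Section~\ref{sec:free}). It is the state denoted by $\Omega_\alpha^*\vu(0)$ in \cite{SW}. We measure the spreading of the remainder $\vec w(t):=\vu(t)-U_0(t,0)\vu_+$ by
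\[
\E(t,R):=\Big(\int_{|x|\ge R}|w(t)|^2+|\nabla w(t)|^2+|\dot w(t)|^2\,dx\Big)^{1/2}.
\]
Theorem 1.8 of \cite{SW} amounts to the statement that $\E(t,t^a)\to0$ for every $a>\max\{1/2,1/\sigma\}$.

\subsection{Main results}
We write $\epsilon(t)$ for a bounded nonnegative function that tends to $0$ as $t\to\infty$. It may depend on the solution, but not on the radius or the frequency cut-off in the estimate where it occurs.

\begin{theorem}[Spreading rates]\label{main}
Let $\vu$ be a solution of \eqref{KG} satisfying Assumptions~\ref{A1} and~\ref{A2}.
\begin{enumerate}
\item[(a)] If $1<\sigma\le2$ and $n\ge1$, then for all $K\ge1$,
\[
\limsup_{t\to\infty}\E(t,Kt^{1/\sigma})\le CK^{1-\sigma}.
\]
\item[(b)] If $\sigma>2$ and $n\le3$, then
\begin{equation}\label{littleo}
\lim_{t\to\infty}\E(t,c\sqrt t)=0\qquad\text{for every }c>0 .
\end{equation}
Moreover, there is a set $S\subset[1,\infty)$ with $\int_{S\cap[1,T]}dt/t=O(\sqrt{\log T})$ such that, for all $K\ge1$,
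\begin{equation}\label{LIL}
\limsup_{t\to\infty,\ t\notin S}\E\Big(t,K\sqrt{t/\log\log t}\Big)\le CK^{-1/3}.
\end{equation}
\item[(c)] If $\sigma>2$ and $n=4$, then for $0<a\le1/2$,
\[
\limsup_{t\to\infty}\E(t,t^a)\le C\sqrt{1-2a}.
\]
\item[(d)] If $\sigma>2$, $n\ge5$ and $0<\delta<\min\{\sigma,n/2\}-2$, then for all $R\ge1$,
\[
\E(t,R)\le C_\delta R^{-\delta}+\epsilon(t).
\]
\item[(e)] In all cases the gradient does not spread: for $R\ge2$,
\[
\|\nabla w(t)\|_{L^2(|x|\ge R)}\le\epsilon(t)+C\begin{cases}R^{1-\sigma}\log R,&\sigma\le2,\\ R^{-1},&\sigma>2.\end{cases}
\]
\end{enumerate}
\end{theorem}

In the form used in \cite{SW}, this reads as follows.

\begin{corollary}\label{cor:dec}
Under the same assumptions there is a bounded $\Hi$-valued function $\vu_{wlc}(t)$, supported in $|x|\le2\rho(t)$, such that
\[
\|\vu(t)-U_0(t,0)\vu_+-\vu_{wlc}(t)\|_\Hi\to0\qquad(t\to\infty).
\]
In case (a), $\rho\ge1$ can be any function with $\rho(t)/t^{1/\sigma}\to\infty$. In case (b), $\rho$ can be chosen with $\rho(t)=o(\sqrt t)$. In case (c), $\rho\ge1$ can be any function with $\log\rho(t)/\log t\to1/2$. In case (d), $\rho$ can be chosen so that $\sup_t\|\jap x^\delta\vu_{wlc}(t)\|_\Hi<\infty$.
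\end{corollary}

\begin{theorem}[Optimality]\label{sharp}
For each of the following statements there are a smooth bounded real potential $N=V(x,t)$ and a real solution of \eqref{KG}, satisfying Assumptions~\ref{A1} and~\ref{A2}, for which the statement holds.
\begin{enumerate}
\item[(a)] Given $n\ge1$ and $1<\sigma\le2$: $\ \liminf_{t\to\infty}\E(t,Kt^{1/\sigma})>0$ for every $K>0$.
\item[(b1)] Given $n\le3$ and any function $\rho(t)=o(\sqrt t)$: $\ \limsup_{t\to\infty}\E(t,\rho(t))>0$.
\item[(b2)] Given $n\le3$: $\ \liminf_{t\to\infty}\E(t,K\sqrt{t/\log\log t})>0$ for every $K>0$.
\item[(c)] Given $n=4$: $\ \liminf_{t\to\infty}\E(t,t^a)\ge c\sqrt{1-2a}$ for all $0<a<1/2$, with $c>0$ independent of $a$.
\item[(d)] Given $n\ge5$, $\sigma>2$ and $\delta>\min\{\sigma,n/2\}-2$: the estimate of Theorem~\ref{main}(d) fails.
\end{enumerate}
In (b1), (b2) and (c) the potential is supported in $|x|\le1$, so that $\sigma$ is arbitrary. It converges as $t\to\infty$, with all its derivatives, to a time-independent potential.
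\end{theorem}

By (b1), the exceptional set in \eqref{LIL} cannot be removed. The example in (a) satisfies Assumption~\ref{A2}; we do not claim that it has the pointwise decay $|V|\lesssim\jap x^{-\sigma}$. The non-local interactions of \cite{SW} are not considered here.

\subsection{The background}
Decompositions of large solutions into radiation and a weakly bound part go back to Tao's work on the Schr\"odinger equation \cite{T1,T2}. Liu and Soffer \cite{LS} treated general localized interactions with radial data, and bounded the spreading by $\sqrt t$. Soffer and Wu removed the symmetry and allowed all dimensions, with the rate $t^{1/2+\epsilon}$, for Schr\"odinger \cite{SW1} and Klein--Gordon \cite{SW} equations. The wave equation is studied in \cite{MSW}.

Two refinements are known for Schr\"odinger equations. For $n\ge5$ the remainder is uniformly localized \cite{T2,SW2}. The gradient of the remainder is localized for the radial cubic equation in $\R^3$ \cite{T1} and, by a recent theorem of Soffer and Stewart \cite{SS}, for $n=1$ and $\sigma>2$. Parts (d) and (e) of Theorem~\ref{main} are Klein--Gordon versions of these results, with (e) extended to all $n$ and all $\sigma>1$. For the mass in low dimensions, the best general bound recorded in \cite{SS} is still $t^{1/2+\epsilon}$, and it is left open there whether the mass is localized.

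In the other direction, Soffer and Wu \cite{SW3} constructed Schr\"odinger solutions spreading like $t^a$, $a<1/2$. They used dilating potentials, whose decay is $|x|^{-2}$ uniformly in time. Trapping by a slowly weakening point interaction was studied much earlier by Yafaev \cite{Y}. Our examples rest on the same picture of a bound state that approaches the threshold.

The main new results are parts (b) and (c) of Theorem~\ref{main} and the matching examples. We know of no earlier bound below $\sqrt t$ for general interactions in dimensions $n\le4$, for either equation.

The proof has three steps. First we split the remainder into forward and backward waves. This is the method of Enss \cite{En}, in the form used in \cite{T1,SW,SS}. Our modification is to average the interaction over the time $k^{-2}$ before estimating frequency $k$, and this removes the loss $t^\epsilon$. Next, for $\sigma>2$, low frequencies see the interaction as a point source described by finitely many functions $g_\alpha(t)$. These vanish for $t<0$. Since the remainder does not radiate, they also have almost no positive frequencies. Finally, the theorem of F.~and M.~Riesz says that a nonzero function and its Fourier transform cannot both vanish on a half-line. We need a quantitative form of this, which we prove with a quenching function of the kind introduced by Carleman; see \cite{HJ} for these classical ideas. One logarithm in \eqref{LIL} comes from this estimate. The other comes from the square summability of the data over dyadic scales.

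\section{Preliminaries}

\subsection{Cut-offs and multipliers}
Put $\omega=\jap p$ and $h=\omega-1$, and use the same letters for the symbols. Thus $0\le h(\xi)\le|\xi|^2/2$. The letters $k,l,\kappa$ denote powers of $2$. Let
\[
P_{\le k}=\chi(p/k),\qquad P_{>k}=1-P_{\le k},\qquad P_k=P_{\le k}-P_{\le k/2}.
\]
A smooth function $m$ that is bounded together with all its derivatives is a pointwise multiplier of every Sobolev space. Hence
\begin{equation}\label{mult}
\|\jap{kx}^\tau m(p/k)\jap{kx}^{-\tau}\|\lesssim_{m,\tau}1\qquad(\tau\ge0).
\end{equation}
In Fourier variables, $[m(p),\chi(x/R)]$ has kernel $(2\pi)^{-n/2}(m(\xi)-m(\xi'))R^n\hat\chi(R(\xi-\xi'))$. Since $|h(\xi)-h(\xi')|\le|\xi||\xi-\xi'|+|\xi-\xi'|^2$, Young's inequality gives
\begin{equation}\label{comm}
\|[P_{\le k},\chi(x/R)]\|\lesssim(kR)^{-1},\qquad\|P_{\le k}[h,\chi(x/R)]\|\lesssim kR^{-1}+R^{-2}.
\end{equation}

\subsection{Propagation estimates for the free flow}
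For $k\le1$ the scaling
\[
X=kx,\qquad \zeta=\xi/k,\qquad s'=k^2s
\]
replaces $h$ by $h_k(\zeta)=k^{-2}h(k\zeta)$. We have $\nabla h_k=\zeta/\jap{k\zeta}$, and the $h_k$ are bounded in $C^\infty$ on compact sets.

\begin{lemma}[Local decay]\label{lem:loc}
Let $k\le1$ and $\hat\phi(\xi)=k^{-n/2}m(\xi/k)$, with $m$ in a bounded subset of $C_c^\infty(\R^n\setminus\{0\})$. Then $\|\jap{kx}^{-\tau}e^{ish}\phi\|\lesssim_\tau\jap{k^2s}^{-\tau}$ for $s\in\R$ and $\tau\ge0$.
\end{lemma}
\begin{proof}
After scaling, $|\nabla h_k|\ge c>0$ on the support of $m$. For $|X|\le c|s'|/2$, non-stationary phase bounds the function by any negative power of $\jap{s'}$. For $|X|>c|s'|/2$, use the weight and unitarity.
\end{proof}

Choose finitely many unit vectors $e_j$ and a smooth partition of unity $\sum_j\beta_j=1$ on the sphere, with $0\le\beta_j\le1$ and $\beta_j$ supported within angle $\pi/6$ of $e_j$. Extend $\beta_j$ to be homogeneous of degree zero. For $R\ge0$ let $\one_j^\pm(R)$ be the indicator function of $\{|x|\ge R,\ \pm x\cdot e_j\ge0\}$.

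\begin{lemma}[Forward and backward waves]\label{lem:fb}
Let $k\le1$, and let $m$ lie in a bounded set of smooth functions supported in $1/2\le|\zeta|\le2$. For $R,s\ge0$,
\begin{align}
\|\one_j^\pm(R)e^{\pm ish}\beta_j(p)m(p/k)\jap{kx}^{-\sigma}\|&\lesssim(1+kR+k^2s)^{-\sigma},\label{fb1}\\
\|\one_j^\pm(R)e^{\pm ish}\beta_j(p)P_{>1}\jap x^{-\sigma}\|&\lesssim(1+R+s)^{-\sigma}.\label{fb2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{fb1}, scale and put $D=kR+s'$. We may assume $D\ge1$. Let $Y$ be the input variable. On $|Y|\ge D/20$ the weight gives the bound. On $|Y|<D/20$ consider the kernel, whose phase is $(X-Y)\cdot\zeta\pm s'h_k(\zeta)$. On the supports, $|\nabla h_k|\ge1/\sqrt5$ and the angle between $X$ and $\pm\nabla h_k$ is at most $2\pi/3$. Therefore
\[
|X-Y\pm s'\nabla h_k|\ge\tfrac12\big(|X|+s'|\nabla h_k|\big)-|Y|\ge\tfrac1{10}(|X|+s').
\]
The higher derivatives of the phase are $O(s')$. So the kernel is $O((|X|+s')^{-J})$ for every $J$, and this part has Hilbert--Schmidt norm $O(D^{n-J})$.

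For \eqref{fb2}, put $D=R+s$ and treat $|y|\ge D/20$ as before. On $|y|<D/20$ write $P_{>1}=\sum_{l\ge2}P_l$. In the variable $\zeta=\xi/l$ the gradient of the phase is at least $l(|x|+s)/10$, and its higher derivatives are $O(ls)$. The kernel of the $l$-th term is thus $O(l^{n-J}(|x|+s)^{-J})$. These bounds can be summed over $l$.
\end{proof}

\section{Existence of the free channel}\label{sec:free}

From now on $Nu$ is regarded as a given source. The statements to be proved are then linear, and by taking real and imaginary parts we may assume that $u$ is real.

Let $\tilde u=(1-\chi(x/R_0))u$. The function $F=(\Box+1)\tilde u$ is $(1-\chi(x/R_0))Nu$ plus terms in $u$ and $\nabla u$ supported in $|x|\le2R_0$. Hence $\jap x^\sigma F$ is bounded in $L^2$. The function $\psi_1=e^{it}(\omega\tilde u+i\partial_t\tilde u)$ is bounded in $L^2$ and solves $i\partial_t\psi_1=h\psi_1-f$, where $f=e^{it}F$.

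If $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$, Lemma~\ref{lem:loc} gives
\[
\Big|\frac d{dt}(\phi,e^{ith}\psi_1(t))\Big|=|(e^{-ith}\phi,f(t))|\lesssim_\phi\jap t^{-\sigma}.
\]
Such $\phi$ are dense, so $e^{ith}\psi_1(t)$ has a weak limit $\psi_+$. The difference $u-\tilde u$ is bounded in energy and supported in a fixed ball. The local energy of a free wave tends to zero, so this difference contributes nothing to \eqref{uplus}. Thus $\vu_+$ exists, and $\psi_+=\omega u_{+,1}+iu_{+,2}$.

Set $\psi=\psi_1-e^{-ith}\psi_+$. The rest of the proof uses only the following properties:
\begin{equation}\label{basic}
i\partial_t\psi=h\psi-f,\qquad\sup_{t\ge0}\big(\|\psi(t)\|+\|\jap x^\sigma f(t)\|\big)\lesssim1,\qquad e^{ith}\psi(t)\rightharpoonup0 .
\end{equation}
They give two Duhamel formulas:
\begin{equation}\label{duh}
\psi(t)=e^{-ith}\psi(0)+i\int_0^te^{-ish}f(t-s)\,ds=-i\operatorname*{w-lim}_{T\to\infty}\int_0^Te^{ish}f(t+s)\,ds.
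\end{equation}
For $|x|>2R_0$ we have $w=\Re(e^{-it}\omega^{-1}\psi)$ and $\dot w=\Im(e^{-it}\psi)$. The kernels of $\omega^{-1}$ and $\nabla\omega^{-1}$ decrease rapidly at infinity. Hence, for $R\ge2R_0$ and every $J$,
\begin{equation}\label{back}
\E(t,2R)\lesssim_J\|\psi(t)\|_{L^2(|x|\ge R)}+R^{-J}.
\end{equation}
It is therefore enough to prove (a)--(d) for $\psi$.

\section{Proof of the bounds on the weakly localized part}

\subsection{The averaged interaction}
For $k\le1$ define
\[
M(k)=\sup\Big\{\Big\|\jap{kx}^\sigma P_{\le2k}\int_If(s)\,ds\Big\|:\ I\subset[0,\infty)\text{ an interval},\ |I|\le k^{-2}\Big\}.
\]

\begin{lemma}\label{lem:M}
$M(k)\lesssim1+k^{\sigma-2}$.
\end{lemma}
\begin{proof}
Let $I=[t_1,t_2]$ and $\Phi=\int_If\,ds$. By the equation,
\begin{equation}\label{Phi}
\Phi=-i\big(\psi(t_2)-\psi(t_1)\big)+h\int_I\psi\,ds .
\end{equation}
Hence $\|\jap{p/k}^{-2}\Phi\|\lesssim1$. After the unitary scaling $X=kx$, the function $\chi(X)\Phi$ is therefore bounded in $H^{-2}$ and supported in $|X|\le2$. So its Fourier transform is bounded in $C^\infty$ on compact sets, and $\|\jap{kx}^\sigma P_{\le2k}\chi(kx)\Phi\|\lesssim1$. For the other part, \eqref{mult} gives
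\[
\|\jap{kx}^\sigma P_{\le2k}(1-\chi(kx))\Phi\|\lesssim k^\sigma\||x|^\sigma\Phi\|\lesssim k^{\sigma-2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Assume \eqref{basic}. For $k\le1$, $R\ge0$ and $t\ge0$,
\begin{align}
\|P_{>k}\psi(t)\|_{L^2(|x|\ge R)}&\lesssim\jap R^{1-\sigma}+\sum_{k<l\le1}M(l)\jap{lR}^{1-\sigma}+\epsilon(t),\label{high}\\
\|P_k\psi(t)\|&\lesssim M(k)+\|P_k\psi(0)\|.\label{single}
\end{align}
\end{proposition}
\begin{proof}
For $l\le1$ put $A(s)=\one_j^\pm(R)e^{\pm ish}\beta_j(p)P_l$. Then $A(s)=A(s)P_{\le2l}$, and \eqref{fb1} applies to both $A(s)$ and $l^{-2}A'(s)$. Let $I$ be a subinterval of $[il^{-2},(i+1)l^{-2}]$, $i=0,1,\dots$, on which $t\pm s\ge0$. Integrate by parts, using the primitive of $f(t\pm s)$ that vanishes at the left end of $I$. This gives
\[
\Big\|\int_IA(s)f(t\pm s)\,ds\Big\|\lesssim M(l)(1+lR+i)^{-\sigma}.
\]
The sum over $i$ is $O(M(l)\jap{lR}^{1-\sigma})$. If $P_l$ is replaced by $P_{>1}$, then \eqref{fb2} directly bounds the whole integral by $C\jap R^{1-\sigma}$.

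Now decompose with the operators $\one_j^\pm(R)\beta_j(p)$. Use the second formula in \eqref{duh} for the sign $+$, and the first for the sign $-$. The integrals have just been estimated, and what remains is the free term in the first formula. Taking $R=0$ and a single frequency proves \eqref{single}. We also obtain \eqref{high}, with
\[
\epsilon(t)=\sum_j\sup_{k\le1}\|\one_j^-(0)e^{-ith}\beta_j(p)P_{>k}\psi(0)\|.
\]
This expression is subadditive in $\psi(0)$ and at most $C\|\psi(0)\|$. If $\hat\psi(0)\in C_c^\infty(\R^n\setminus\{0\})$, only finitely many $P_l$ contribute, and it tends to zero by Lemma~\ref{lem:fb}. By density it tends to zero for every $\psi(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a) and (e)}
Let $1<\sigma\le2$ and $t\ge1$. Put $R=Kt^{1/\sigma}$ and choose $k\le t^{1/\sigma-1}<2k$. By \eqref{high} and Lemma~\ref{lem:M},
\[
\|P_{>k}\psi(t)\|_{L^2(|x|\ge R)}\lesssim k^{-1}R^{1-\sigma}+\epsilon(t)\lesssim K^{1-\sigma}+\epsilon(t).
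\]
Let $\bar\chi=1-\chi(x/R)$. The function $P_{\le k}\bar\chi\psi$ solves
\[
(i\partial_s-h)P_{\le k}\bar\chi\psi=P_{\le k}[\bar\chi,h]\psi-P_{\le k}\bar\chi f .
\]
Integrating over $[0,t]$ and using \eqref{comm}, we get
\[
\|\bar\chi P_{\le k}\psi(t)\|\lesssim\|\bar\chi\psi(0)\|+t\big(kR^{-1}+R^{-2}+R^{-\sigma}\big)+(kR)^{-1}\lesssim\|\bar\chi\psi(0)\|+K^{-1}.
\]
Since $\|\bar\chi\psi(0)\|\to0$ and $K^{-1}\le K^{1-\sigma}$, this proves (a).

For (e), note that $\partial_j\omega^{-1}\psi$ satisfies \eqref{basic} with source $\partial_j\omega^{-1}f$, by \eqref{mult}. Let $M'$ be the corresponding function. On the support of $P_{\le2k}$ the symbol of $\partial_j\omega^{-1}$ is $k$ times a uniformly smooth function of $\xi/k$. So \eqref{mult} gives $M'(k)\lesssim kM(2k)\lesssim k+k^{\sigma-1}$ for $k\le1/2$, and $M'(1)\lesssim1$. Let $k\to0$ in \eqref{high}. The sum $\sum_{l\le1}(l+l^{\sigma-1})\jap{lR}^{1-\sigma}$ is $O(R^{1-\sigma}\log R)$ if $\sigma\le2$, and $O(R^{-1})$ if $\sigma>2$. Since $|\nabla w|\le|\nabla\omega^{-1}\psi|$ for $|x|>2R_0$, part (e) follows.\qed

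\subsection{Reduction to a point source}
Let $\mathcal A$ be the set of multi-indices with $|\alpha|\le2-n/2$, and let $d$ be the largest $|\alpha|$ that occurs. Thus $d=1$ for $n=1,2$, and $d=0$ for $n=3,4$. For $n\ge5$ the set is empty and we put $d=-1$. Write
\[
\hat f(t,\xi)=\sum_{\alpha\in\mathcal A}g_\alpha(t)\xi^\alpha+\hat r(t,\xi),\qquad g_\alpha(t)=\partial_\xi^\alpha\hat f(t,0).
\]

\begin{lemma}\label{lem:r}
Let $0\le\tau<d+1+n/2$. If $n\le4$, assume also $\tau>d+n/2$. Then $|g_\alpha|\lesssim\|\jap x^\tau f\|$, and for all $k$,
\[
\|\jap{kx}^\tau P_{\le k}r\|\lesssim k^\tau\||x|^\tau f\|.
\]
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second we may take $k=1$, by scaling. If $G$ is the Schwartz kernel of $P_{\le1}$, then
\[
P_{\le1}r(x)=\int\Big(G(x-y)-\sum_{\alpha\in\mathcal A}(-y)^\alpha\partial^\alpha G(x)\Big)f(y)\,dy .
\]
For $|y|\le1$ the bracket is $O(|y|^{d+1}\jap x^{-J})$ for all $J$, and $\int_{|y|\le1}|y|^{d+1}|f|\lesssim\||y|^\tau f\|$. For $|y|>1$, apply \eqref{mult} to the first term. For the other terms use $\int_{|y|>1}|y|^d|f|\lesssim\||y|^\tau f\|$.
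\end{proof}

We are free to decrease $\sigma$. When $n\le4$ and $\sigma>2$ we assume from now on that $\sigma<5/2$, so that Lemma~\ref{lem:r} applies with $\tau=\sigma$.

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Replace $\sigma$ by $2+\delta<n/2$. Here $r=f$, so Lemma~\ref{lem:r} gives $M(k)\lesssim k^\delta$. Let $k\to0$ in \eqref{high} and use $\sum_{l\le1}l^\delta\jap{lR}^{-1-\delta}\lesssim R^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Here $\hat f=g_0+\hat r$. Let $|I|=T\ge4$. Multiply the Fourier transform of \eqref{Phi} by $h^{-2}$ and integrate over $T^{-1/2}\le|\xi|\le1$. On this set
\[
\int h^{-2}d\xi=\|h^{-1}\|^2\sim\log T,\qquad\|h^{-2}\|\lesssim T,\qquad\int h^{-2}|\hat r(s)|\,d\xi\lesssim\sum_{k\le1}k^{\sigma-2}\lesssim1 .
\]
It follows that $|\int_Ig_0|\log T\lesssim T\sqrt{\log T}$. As $g_0$ is bounded, we get $|\int_Ig_0|\lesssim|I|/\sqrt{\log(2+|I|)}$ for every $I$. With Lemma~\ref{lem:r} this gives
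\[
M(k)\lesssim(\log(2/k))^{-1/2}.
\]

It suffices to treat $1/4\le a\le1/2$, since $\E$ is bounded. Choose $k_1\le t^{-1/2}<2k_1$ and $k_2\le t^{-a}<2k_2$. Since $t\le k_1^{-2}$, one integration by parts in the first formula of \eqref{duh} gives
\[
\|P_{\le k_1}\psi(t)\|\lesssim\|P_{\le k_1}\psi(0)\|+M(k_1)\to0 .
\]
By almost orthogonality and \eqref{single},
\[
\|P_{\le k_2}\psi(t)\|^2\lesssim o(1)+\sum_{k_1<k\le k_2}\frac1{\log(2/k)}\lesssim o(1)+(1-2a).
\]
Finally apply \eqref{high} with $k=k_2$ and $R=t^a/2$. The term $l=2^ik_2$ is $O(2^{i(1-\sigma)}M(2^ik_2))$, and it tends to zero for each fixed $i$. So the sum tends to zero by dominated convergence.
\end{proof}

\subsection{The point source has almost no positive frequencies}\label{sec:pos}
In this subsection and the next, $n\le3$. We assume either that $2<\sigma<5/2$, or that $n=3$ and $\sigma=2$. The second case is needed only in Section~\ref{sec:radial}. In both cases $M(k)\lesssim1$, and Lemma~\ref{lem:r} applies with $\tau=\sigma$. Extend $g_\alpha$ by zero to $t<0$, and put
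\[
\gamma_\alpha=\frac n4+\frac{|\alpha|}2\in\Big[\frac14,1\Big],\qquad
\nu(k)=\sup_{t\ge0}\int_t^{t+k^{-2}}\|\jap{kx}^2P_{\le k}r(s)\|\,ds\lesssim k^{\sigma-2}.
\]
Define
\[
\eta(k)=\begin{cases}\|\hat\psi(0)\|_{L^2(k/4\le|\xi|\le k)}+\nu(k),&k\le1,\\1,&k>1,\end{cases}\qquad
\eta_*(k)=\sum_{l\ge1}l^{-2}\eta(kl),
\]
and let $L(k)=\log(1/\eta_*(k))$. If $\nu(k)\to0$ as $k\to0$, then $L(k)\to\infty$. If $\sigma>2$, then $\sum_{k\le1}\eta(k)^2<\infty$, and Minkowski's inequality gives
\begin{equation}\label{l2}
\sum_{k\le1}\eta_*(k)^2<\infty .
\end{equation}
We say that $\theta$ has \emph{spectrum} in a set $\Lambda$ if $\theta(s)=\int e^{i\lambda s}\tilde\theta(\lambda)\,d\lambda$ with $\tilde\theta$ supported in $\Lambda$.

\begin{lemma}\label{lem:g}
Let $\alpha\in\mathcal A$, $\gamma=\gamma_\alpha$ and $\kappa\le1$, and put $g(s)=\kappa^{2\gamma-2}g_\alpha(s/\kappa^2)$. For every interval $I$, and every Schwartz function $\theta$ with spectrum in $[1,\infty)$,
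\[
\Big|\int_Ig\,ds\Big|\lesssim|I|^\gamma,\qquad\Big|\int g\theta\,ds\Big|\lesssim\eta_*(\kappa)\|\theta''\|_{L^1}.
\]
\end{lemma}
\begin{proof}
The first bound is scale invariant, so we prove it for $g_\alpha$. It is clear if $|I|\le1$. Otherwise choose $k\le1$ with $|I|\le k^{-2}<4|I|$. By Lemmas~\ref{lem:M} and~\ref{lem:r},
\[
\Big\|\chi(\xi/2k)\sum_{\alpha'\in\mathcal A}\xi^{\alpha'}\int_Ig_{\alpha'}\Big\|\lesssim1 .
\]
The terms are orthogonal by parity, and $\|\chi(\xi/2k)\xi^\alpha\|\sim k^{2\gamma}$. This gives the first bound.

For the second, fix a smooth $B_0$ supported in $[1/32,1/4]$ with $\sum_lB_0(\lambda/l^2)=1$ for $\lambda>0$. Let $B(\lambda)=\lambda^{-2}B_0(\lambda)$ and $b(s)=\int e^{i\lambda s}B(\lambda)\,d\lambda$. We claim that for all $k$ and all $s_0\in\R$,
\begin{equation}\label{claim}
\Big|\int g_\alpha(s)\,b(k^2(s-s_0))\,ds\Big|\lesssim k^{-2\gamma}\eta(k).
\end{equation}
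For $k>1$ this holds because $g_\alpha$ is bounded and $\gamma\le1$. Let $k\le1$. The image of the measure $\xi^{2\alpha}d\xi$ under $h$ has a density $\varrho$, and $\varrho(h(\xi))=c|\xi|^{4\gamma-2}\jap\xi$ with $c>0$. The function
\[
m(\xi)=\xi^\alpha B(h(\xi)/k^2)/\varrho(h(\xi))
\]
is supported in $k/4\le|\xi|\le k$. It equals $k^{2-2\gamma}k^{-n/2}m_k(\xi/k)$, with $m_k$ bounded in $C_c^\infty(\R^n\setminus\{0\})$. The second formula in \eqref{duh}, at $t=0$, gives
\[
\int e^{-is_0h}m\,\hat\psi(0)\,d\xi=-i\int_0^\infty\!\!\int e^{i(s-s_0)h}m\,\hat f(s)\,d\xi\,ds .
\]
The left side is $O(k^{2-2\gamma}\eta(k))$. On the right, insert the expansion of $\hat f$. The terms with $\alpha'\ne\alpha$ vanish by parity. By the definition of $\varrho$, the term $\alpha$ equals $-ik^2\int g_\alpha(s)b(k^2(s-s_0))\,ds$. By Lemma~\ref{lem:loc}, the contribution of $r$ is at most
\[
Ck^{2-2\gamma}\int_0^\infty\jap{k^2(s-s_0)}^{-2}\|\jap{kx}^2P_{\le k}r(s)\|\,ds\lesssim k^{2-2\gamma}\nu(k).
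\]
This proves \eqref{claim}.

If $\theta$ has spectrum in $[1,\infty)$, then
\[
\theta=-\frac1{2\pi}\sum_{l\ge2}l^{-2}\,b(l^2\,\cdot)*\theta''\qquad\text{in }L^1(\R).
\]
By \eqref{claim} with $k=\kappa l$, we have $|\int g(s)b(l^2(s-s_0))\,ds|\lesssim l^{-2\gamma}\eta(\kappa l)$. Summing over $l$ gives the second bound.
\end{proof}

\subsection{An uncertainty principle, and proof of Theorem~\ref{main}(b)}

\begin{lemma}\label{lem:unc}
Let $0<\gamma\le1$ and $L\ge10$. Let $g\in L^\infty(\R)$ vanish on $(-\infty,0)$. Suppose that
\[
\Big|\int_Ig\Big|\le|I|^\gamma,\qquad\Big|\int g\theta\Big|\le e^{-L}\|\theta''\|_{L^1}
\]
for all intervals $I$ and all Schwartz functions $\theta$ with spectrum in $[1,\infty)$. Then, with an absolute constant $C$,
\[
\Big|\int_0^Te^{i\lambda s}g(s)\,ds\Big|\le C\qquad\text{for }0\le T\le L/20,\quad\lambda\in[-1,1].
\]
\end{lemma}
\begin{proof}
Suppose that $m$ is $C^1$ apart from one possible jump, and that $m$ and $m'$ decrease rapidly. Integration by parts gives
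\begin{equation}\label{pair}
\Big|\int g(s_0+s)m(s)\,ds\Big|\le\int|s|^\gamma\,|dm|(s)\qquad(s_0\in\R).
\end{equation}
Fix an even Schwartz function $\phi$ with spectrum in $[-2,2]$ and with $\int e^{i\lambda s}\phi(s)\,ds=1$ for $|\lambda|\le1$.

\emph{Step 1: the smoothed function is small.} Let $A=L/10$ and
\[
\Xi(s)=\exp\Big(3is-3iA\log\frac{s+A+i}{A+i}\Big),\qquad\text{so that}\quad\Xi(0)=1,\quad\frac{\Xi'}{\Xi}=\frac{3i(s+i)}{s+A+i}.
\]
The function $e^{-3is}\Xi(s)$ is bounded and holomorphic in $\Im s>-1$, so its spectrum lies in $[0,\infty)$. Hence $\Xi\phi$ is a Schwartz function with spectrum in $[1,\infty)$. For real $s$,
\[
|\Xi(s)|=\exp\big(3A[\arg(s+A+i)-\arg(A+i)]\big)\le e^{3\pi A},
\]
and therefore $\|(\Xi\phi)''\|_{L^1}\lesssim A^2e^{3\pi A}$. For $s\ge-A/2$ we have $\arg(s+A+i)\le2/A$. On this half-line, then,
\[
|\Xi|\le e^6,\qquad|\Xi'|\lesssim\jap s/A,\qquad|1-\Xi|\lesssim\jap s^2/A .
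\]
Let $0\le s_0\le A/2$. Since $g(s_0+s)=0$ for $s<-A/2$,
\[
(g*\phi)(s_0)=\int g(s_0+s)\,\Xi\phi\,ds+\int g(s_0+s)\,\one_{s\ge-A/2}(1-\Xi)\phi\,ds .
\]
The first integral is $O(A^2e^{(3\pi-10)A})$ by hypothesis. The second is $O(1/A)$ by \eqref{pair}. Thus $|g*\phi|\lesssim1/L$ on $[0,L/20]$, and
\[
\Big|\int_0^Te^{i\lambda s}(g*\phi)\,ds\Big|\lesssim T/L\lesssim1 .
\]

\emph{Step 2: the rest is a derivative.} Put
\[
m_\lambda(s)=e^{-i\lambda s}\Big(\one_{s>0}-\int_{-\infty}^se^{i\lambda y}\phi(y)\,dy\Big).
\]
Then $(\partial_s+i\lambda)m_\lambda=\delta_0-\phi$. Away from the jump at $0$, both $m_\lambda$ and $m_\lambda'$ decrease rapidly, uniformly for $|\lambda|\le1$. So $|g*m_\lambda|\lesssim1$ by \eqref{pair}. Finally,
\[
\int_0^Te^{i\lambda s}(g-g*\phi)\,ds=\Big[e^{i\lambda s}(g*m_\lambda)(s)\Big]_0^T=O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
In the setting of Section~\ref{sec:pos}, let $\kappa\le1$ and $L=L(\kappa)\ge10$. If $\kappa^2t\le L/20$ and $K\ge8$, then
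\[
\|\psi(t)\|_{L^2(|x|\ge K/\kappa)}\lesssim K^{-1/3}+\|P_{\le\kappa}\psi(0)\|+Le^{-L}+\epsilon(t).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:unc} to a fixed multiple of the function $g$ of Lemma~\ref{lem:g}, and undo the scaling. This gives
\begin{equation}\label{gsmall}
\Big|\int_0^te^{i\lambda s}g_\alpha(s)\,ds\Big|\lesssim\kappa^{-2\gamma_\alpha}\qquad\text{for }|\lambda|\le\kappa^2 .
\end{equation}
Choose $k\le\kappa K^{-2/3}<2k$. Then $2k\le\kappa$, so $P_{\le k}=P_{\le k}P_{\le\kappa}$, and $0\le h\le\kappa^2$ on the support of $\chi(\xi/k)$. The first formula in \eqref{duh} reads
\[
e^{ith}\hat\psi(t)=\hat\psi(0)+i\int_0^te^{ish}\hat r(s)\,ds+i\sum_{\alpha\in\mathcal A}\xi^\alpha\int_0^te^{ish}g_\alpha(s)\,ds .
\]
Multiply by $\chi(\xi/k)$ and use \eqref{gsmall} with $\lambda=h(\xi)$. We obtain
\[
\|P_{\le k}\psi(t)\|\lesssim\|P_{\le\kappa}\psi(0)\|+(1+\kappa^2t)\nu(\kappa)+\sum_{\alpha\in\mathcal A}(k/\kappa)^{2\gamma_\alpha}.
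\]
The middle term is $O(Le^{-L})$, because $\nu\le\eta_*$. The last is $O(K^{-1/3})$, because $2\gamma_\alpha\ge1/2$.

For $P_{>k}\psi$ use \eqref{high} with $R=K/\kappa$. Since $M\lesssim1$, $\sigma\ge2$ and $kR\sim K^{1/3}$, the bound is $C(K^{-1/3}+\epsilon(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix $c>0$ and $K\ge8$. For large $t$ choose $\kappa$ with $K/\kappa\le c\sqrt t<2K/\kappa$. Then $\kappa^2t$ stays bounded, while $L(\kappa)\to\infty$. Proposition~\ref{prop:low} gives
\[
\limsup_{t\to\infty}\|\psi(t)\|_{L^2(|x|\ge c\sqrt t)}\lesssim K^{-1/3}.
\]
As $K$ is arbitrary, \eqref{littleo} follows. This argument used only that $\nu(k)\to0$.

For \eqref{LIL}, let $\mathcal B$ be the set of integers $j\ge1$ with $\eta_*(2^{-j})>j^{-1/4}$. By \eqref{l2}, $\sum_{j\in\mathcal B}j^{-1/2}<\infty$. Hence $\#(\mathcal B\cap[1,J])=O(\sqrt J)$. For large $t$ let $j(t)$ be the least integer with
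\[
4^{-j(t)}t\le\tfrac1{100}\log\log t ,
\]
and let $S=\{t:j(t)\in\mathcal B\}$. We have $j(t)\sim\log t$, and the level sets of $j$ have uniformly bounded measure $dt/t$. So $\int_{S\cap[1,T]}dt/t=O(\sqrt{\log T})$.

Let $t\notin S$ be large and put $\kappa=2^{-j(t)}$. Then
\[
\frac{L(\kappa)}{20}\ge\frac{\log j(t)}{80}\ge\frac{\log\log t}{100}\ge\kappa^2t,\qquad\frac1\kappa\le20\sqrt{\frac t{\log\log t}} .
\]
Now \eqref{LIL} follows from Proposition~\ref{prop:low} and \eqref{back}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
Take $\vu_{wlc}=\chi(x/\rho(t))\vec w(t)$ with $\rho\ge1$. The error is then $O(\E(t,\rho(t)))$. This tends to zero in cases (a) and (c), and in case (b) for a suitable $\rho$, by a diagonal argument.

In case (d), apply the theorem with an admissible $\delta'>\delta$. Take $\rho(t)=1+(\epsilon(t)+e^{-t})^{-1/\delta'}$. Then $\epsilon(t)\lesssim R^{-\delta'}$ for $1\le R\le2\rho(t)$. So the energy norm of $\vu_{wlc}(t)$ on $|x|\ge R$ is $O(R^{-\delta'})$, uniformly in $t$. Sum over dyadic $R$.
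\end{proof}

\section{Examples}

We first apply the results to translation invariant equations, and then prove Theorem~\ref{sharp}.

\subsection{Radial solutions with a power nonlinearity}\label{sec:radial}

\begin{corollary}
Let $n\ge2$, and let $u$ be a radial solution of $(\Box+1)u=\pm|u|^{q-1}u$ satisfying Assumption~\ref{A1}. If $\sigma=(n-1)(q-1)/2>1$, then Theorem~\ref{main} applies with this $\sigma$. In the borderline case $n=q=3$, where $\sigma=2$, the conclusion \eqref{littleo} also holds.
\end{corollary}
\begin{proof}
Integration of $\partial_{|x|}|u|^2$ from $|x|$ to infinity gives the radial inequality of Strauss \cite{St}:
\begin{equation}\label{strauss}
|x|^{n-1}|u(x)|^2\lesssim\|u\|_{L^2(|y|\ge|x|)}\|\nabla u\|_{L^2(|y|\ge|x|)} .
\end{equation}
This gives Assumption~\ref{A2}.

Let $n=q=3$. Write $u=v+w$, where $v$ is the free wave with data $\vu_+$. Both $v$ and $w$ are radial. We have $\||x|v(t)\|_{L^\infty}\to0$. Indeed, by \eqref{strauss} it suffices to check this for radial data with Fourier transform in $C_c^\infty$. For such data $|v|\lesssim t^{-3/2}$ by stationary phase, and $|v|\lesssim|x|^{-2}$ for $|x|\ge2t$. Apply \eqref{strauss} and Theorem~\ref{main}(e) to $w$. Together these show that $\sup_{|x|\ge R}|x||u(x,t)|\to0$ as $R,t\to\infty$.

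Given $\delta>0$, there are therefore $R$ and $T$ with $\||x|^2f(t)\|_{L^2(|x|\ge R)}\le\delta$ for $t\ge T$. For these $t$, apply Lemma~\ref{lem:r} with $\tau=9/4$ to $\one_{|x|<R}f$, and with $\tau=2$ to $\one_{|x|\ge R}f$. For $t\le T$, apply it with $\tau=2$ to $f$. Since $r$ depends linearly on $f$,
\[
\nu(k)\lesssim(kR)^{1/4}+\delta+Tk^2 .
\]
Thus $\nu(k)\to0$, which is all that the proof of \eqref{littleo} requires.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}(a) and (d)}
For (a), set
\[
\Psi(y)=\jap y^{-n-2},\qquad A(x,\tau)=\tau^{-n/(2\sigma)}\Psi(x/\tau^{1/\sigma}),\qquad\tau(t)=1+t-\tfrac12\sin2t .
\]
Let $U(x,t)=A(x,\tau(t))$ and $u=U\sin t$. Since $\dot\tau=2\sin^2t$, we have $(\Box+1)u=Vu$ with
\[
V=\frac{\ddot U-\Delta U}U+4\sin t\cos t\,\frac{\partial_\tau A}A .
\]
Now $|\partial_\tau^jA|\lesssim\tau^{-j}A$ and $|\Delta A|\lesssim\tau^{-2/\sigma}A\le\tau^{-1}A$. So $|V|\lesssim1/\tau$, and $\|\jap x^\sigma Vu\|\lesssim\|\jap y^\sigma\Psi\|<\infty$. The solution is bounded in $\Hi$. Its Fourier transform concentrates at $\xi=0$, so $\vu_+=0$. Finally $\dot u=U\cos t+o(1)$ and $\nabla u=o(1)$ in $L^2$. Hence $\E(t,Kt^{1/\sigma})\to\|\Psi\|_{L^2(|y|\ge K)}>0$.

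For the rest of the paper, fix a smooth function $\varphi\ge0$, $\varphi\not\equiv0$, supported in $|x|\le1$. For (d), take $u=\Psi(x)\cos t$ and $V=-\Delta\Psi/\Psi$, with a new positive function $\Psi\in H^1$. Again $\vu_+=0$. If $\delta>n/2-2$, choose $\Psi=(-\Delta)^{-1}\varphi$; then $\limsup_t\E(t,R)\sim R^{2-n/2}$. If $\delta>\sigma-2$, choose $\Psi=\jap x^{-n/2-\delta'}$ with $\sigma-2<\delta'<\delta$. Then Assumption~\ref{A2} holds and $\limsup_t\E(t,R)\sim R^{-\delta'}$.\qed

\subsection{Compactly supported potentials}
We construct non-radiating waves by continuation to imaginary time, and add a stationary core that turns their source into a potential. Let $g$ be holomorphic in a right half-plane, and define
\[
W(t)=\frac12\int_0^\infty g(t+iy)\,e^{-yh}\omega^{-1}\varphi\,dy,\qquad I_m(t)=\int_0^\infty\jap y^{-n/4}|g^{(m)}(t+iy)|\,dy .
\]
The weight in $I_m$ comes from the bound $\|e^{-yh}\omega^{-1}\varphi\|_{H^j}\lesssim_j\jap y^{-n/4}$, $y\ge0$.

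\begin{lemma}\label{lem:ex}
Suppose that, as $t\to\infty$,
\begin{enumerate}
\item[(i)] $\sup_{y\in\R}|g^{(m)}(t+iy)|/\max\{1,e^{-y}\}\to0$ for every $m\ge0$;
\item[(ii)] $I_m(t)\to0$ for every $m\ge1$;
\item[(iii)] $W(t)$ is bounded in $L^2$.
\end{enumerate}
Then there are a potential with the properties listed at the end of Theorem~\ref{sharp}, and a real solution satisfying Assumptions~\ref{A1} and~\ref{A2}, such that
\[
\E(t,R)=\|W(t)\|_{L^2(|x|\ge R)}+o(1)\qquad\text{as }t,R\to\infty .
\]
\end{lemma}
\begin{proof}
Put $\mathbf g(s)=e^{-is}g(s)$ and define $Z$ by
\[
e^{-it}Z(t)=\int_\R\mathbf g(t+iy)\,\frac{e^{-|y|\omega}}{2\omega}\varphi\,dy .
\]
By (i), for large $t$ the Fourier transform of this integral converges at each $\xi\ne0$, and may be differentiated in $t$. We have
\[
\partial_t^2\mathbf g(t+iy)=-\partial_y^2\mathbf g(t+iy),\qquad(-\partial_y^2+\omega^2)\frac{e^{-|y|\omega}}{2\omega}=\delta_0(y).
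\]
Two integrations by parts therefore give $(\Box+1)(e^{-it}Z)=\mathbf g(t)\varphi$.

The half $y>0$ contributes $W$ to $Z$. By (i), the half $y<0$ tends to zero in every Sobolev space, and so do its time derivatives. By (ii), $\partial_t^mZ\to0$ in every Sobolev space for $m\ge1$. By (i) again, $|\hat Z(t,\xi)|\le o(1)|\hat\varphi(\xi)|$ on $|\xi|\ge\delta$, for each fixed $\delta>0$. Use (iii) on $|\xi|\le\delta$ and let $\delta\to0$. We conclude that $\nabla Z\to0$ in every Sobolev space, and that $Z\to0$ uniformly with all its derivatives.

Let $Q=(1-\Delta)^{-1}\varphi$, which is smooth and positive, and put $u=Q+\Re(e^{-it}Z)$. There is $t_0$ such that $u\ge Q/2$ for $|x|\le1$ and $t\ge t_0$. For these $t$, the function $u$ solves $(\Box+1)u=Vu$ with
\[
V=\frac{(1+\Re\,\mathbf g(t))\,\varphi}{Q+\Re(e^{-it}Z)}\quad\text{for }|x|\le1,\qquad V=0\quad\text{for }|x|>1 .
\]
This potential converges to $\varphi/Q$ with all derivatives. Extend it smoothly from $t\ge t_0+1$ to $t\ge0$, and solve the linear equation backward in time.

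The core $Q$ is stationary and $\hat Z$ concentrates at $\xi=0$, so $\vu_+=0$. Since $\dot u=\Im(e^{-it}Z)+o(1)$ in $L^2$, the formula for $\E$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b2) and (c)]
For $\Re s$ large, and with principal branches, let
\[
\vartheta(s)=\log s\,(\log\log s-1),\qquad\mu(s)=\vartheta'(s)=\frac{\log\log s}s,\qquad g(s)=A(s)e^{i\vartheta(s)},
\]
where $A(s)=\mu(s)^{1-n/4}$ if $n\le3$, and $A(s)=(\log s)^{-1/2}$ if $n=4$. Write $\mu=\mu(t)$. Integration along a circular arc gives
\[
\Im\vartheta(s)=\int_0^{\arg s}\log\big|\log|s|+i\beta\big|\,d\beta .
\]
Thus $\Im\vartheta(s)\ge\arg s\cdot\log\log|s|$ if $\arg s\ge0$, and $|\Im\vartheta(s)|\le|\arg s|(1+\log\log|s|)$ in general. For $s=t+iy$ we have $|\arg s|\le\min\{|y|/t,\pi/2\}$. Also $\arg s\ge y/(3t)$ if $0\le y\le3t$, and $\arg s\ge6/5$ if $y\ge3t$. Hence, for large $t$,
\begin{equation}\label{gb}
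|g(t+iy)|\lesssim\begin{cases}A(t)e^{|y|},&y\le0,\\A(t)e^{-\mu y/3},&0\le y\le3t,\\A(y)(\log y)^{-6/5},&y\ge3t.\end{cases}
\end{equation}
Moreover $|g^{(m)}(t+iy)|\lesssim_m\mu|g(t+iy)|$ for $m\ge1$. These bounds give (i). They also give $I_0(t)\lesssim\sqrt{\log t}$, and hence (ii).

We claim that
\begin{equation}\label{adiab}
\int_0^\infty\jap y^{-n/4}\big|g(t+iy)-g(t)e^{-\mu y}\big|\,dy\to0 .
\end{equation}
The part $y\ge3t$ tends to zero by \eqref{gb}, because $\int^\infty y^{-1}(\log\log y)(\log y)^{-6/5}dy<\infty$ and $\mu t\to\infty$. Since $A(t)\mu^{n/4-1}\le1$, the other part is at most
\[
\int_0^{3\mu t}Y^{-n/4}\Big|\frac{g(t+iY/\mu)}{g(t)}-e^{-Y}\Big|\,dY .
\]
For fixed $Y$ we have $Y/\mu=o(t)$. So the logarithmic derivative of $g(t+iY/\mu)$ in $Y$ tends to $-1$, locally uniformly, and the integrand tends to zero. By \eqref{gb} and the bound on $g'$, the integrand is $O(Y^{1-n/4}e^{-Y/3})$. This proves \eqref{adiab}.

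By \eqref{adiab}, $W(t)=g(t)\,(2\omega(h+\mu))^{-1}\varphi+o(1)$ in $L^2$. The identity
\[
2\omega(h+\mu)=|\xi|^2+2\mu+h(h+2\mu)
\]
shows that the reciprocals of $2\omega(h+\mu)$ and $|\xi|^2+2\mu$ differ by at most $1/2$. As $g(t)\to0$, we obtain
\[
W(t)=g(t)\,(-\Delta+\ell^{-2})^{-1}\varphi+o(1)\quad\text{in }L^2,\qquad\ell=(2\mu)^{-1/2}=\sqrt{\frac t{2\log\log t}} .
\]
By Plancherel's theorem, $\|(-\Delta+\ell^{-2})^{-1}\varphi\|$ is $O(\ell^{2-n/2})$ for $n\le3$ and $O(\sqrt{\log\ell})$ for $n=4$. This gives (iii).

Let $G_n$ be the kernel of $(1-\Delta)^{-1}$. It is positive and radially decreasing, so
\[
(-\Delta+\ell^{-2})^{-1}\varphi(x)\ge\|\varphi\|_{L^1}\,\ell^{2-n}G_n(2x/\ell)\qquad\text{for }|x|\ge1 .
\]
For $n\le3$ we have $|g(t)|\sim\ell^{n/2-2}$. Thus $\liminf_t\|W(t)\|_{L^2(|x|\ge K\ell)}>0$ for every $K>0$, which proves (b2). For $n=4$ we have $G_4(x)\gtrsim|x|^{-2}$ when $|x|\le2$. Therefore
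\[
\liminf_{t\to\infty}\|W(t)\|^2_{L^2(|x|\ge t^a)}\gtrsim\lim_{t\to\infty}\frac{\log(\ell/t^a)}{\log t}=\frac12-a ,
\]
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b1)]
Since $\rho(t)=o(\sqrt t)$, we can choose times $T_j>0$ such that, with $\mu_j=j/T_j$,
\[
T_{j+1}\ge4T_j,\qquad\mu_j\le2^{-j}/5,\qquad\rho(T_j)\le\mu_j^{-1/2}.
\]
Define the entire functions
\[
G(s)=e^{3is}\Big(\frac{\sin s}s\Big)^2,\qquad g(s)=\sum_{j\ge1}\mu_j^{1-n/4}G(\mu_j(s-T_j)).
\]
For all $m\ge0$ we have $|G^{(m)}(t+iy)|\lesssim_m\jap t^{-2}\max\{e^{-y},e^{-5y}\}$. Put $c_j(t)=\jap{\mu_j(t-T_j)}^{-2}$. The quantity in (i) is $O(\sum_j\mu_j^{1/4}c_j(t))$, and $I_m(t)\lesssim\sum_j\mu_j^mc_j(t)$. So (i) and (ii) follow by dominated convergence. For each $t$, all but at most one $j$ satisfy $|t-T_j|\ge T_j/2$, and for these $j$ we have $c_j(t)\le4j^{-2}$. Hence $I_0$ is bounded, which gives (iii).

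At $t=T_j$, the terms with index $i\ne j$ contribute $O(\sum_{i\ne j}c_i(T_j))$ to $W$ in $L^2$. This tends to zero by dominated convergence. After the unitary scaling $\xi=\sqrt{\mu_j}\,\zeta$, the Fourier transform of the $j$-th term is
\[
\frac{\hat\varphi(\xi)}{2\jap\xi}\int_0^\infty G(iY)e^{-Yh(\xi)/\mu_j}\,dY .
\]
This is $O(\jap\zeta^{-2})$ uniformly in $j$. Since $n\le3$, it converges in $L^2_\zeta$ to
\[
\frac{\hat\varphi(0)}2\int_0^\infty G(iY)e^{-Y|\zeta|^2/2}\,dY .
\]
Because $G(iY)>0$, the limit is the Fourier transform of an everywhere positive function $\Psi\in L^2$. Consequently
\[
\liminf_{j\to\infty}\E(T_j,\rho(T_j))\ge\lim_{j\to\infty}\E(T_j,\mu_j^{-1/2})=\|\Psi\|_{L^2(|x|\ge1)}>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{En} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. \textbf{61} (1978), 285--291.
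\bibitem{HJ} V. Havin and B. J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.
\bibitem{LS} B. Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.
\bibitem{MSW} G. Mavrogiannis, A. Soffer and X. Wu, \emph{Decomposition of global solutions for a class of nonlinear wave equations}, arXiv:2409.05272.
\bibitem{SS} A. Soffer and G. Stewart, \emph{Weakly localized states of one dimensional Schr\"odinger equations have localized energy}, arXiv:2510.16283.
\bibitem{SW} A. Soffer and X. Wu, \emph{On the large time asymptotics of Klein--Gordon type equations with general data}, arXiv:2204.11261.
\bibitem{SW1} A. Soffer and X. Wu, \emph{On the large time asymptotics of Schr\"odinger type equations with general data}, arXiv:2203.00724.
\bibitem{SW2} A. Soffer and X. Wu, \emph{Soliton resolution for nonlinear Schr\"odinger type equations in the radial case}, arXiv:2304.04245.
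\bibitem{SW3} A. Soffer and X. Wu, \emph{On the existence of self-similar solutions for some nonlinear Schr\"odinger equations}, arXiv:2205.14765.
\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.
\bibitem{T1} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--47.
\bibitem{T2} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.
\bibitem{Y} D. R. Yafaev, \emph{Scattering theory for time-dependent zero-range potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{40} (1984), 343--359.
\end{thebibliography}

\end{document}
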